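\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4-2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\dist}{dist}
\newcommand{\E}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Proof of a joint first order transition in a ferromagnetic spin-1 Bose gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hartree-Fock theory predicts that a strongly ferromagnetic spin-1 Bose gas acquires its magnetization and its condensate in a single first order jump. The same approximation gives a false jump for spinless bosons, and renormalization group methods disagree on the order of the spin-1 transition. We prove that a true jump occurs in the quantum gas with contact interactions on a cubic lattice, for any hopping and any linear Zeeman field. When the singlet repulsion is weak and the quintet repulsion $g$ is sufficiently weaker, the exact infinite-volume pressure has a kink at fixed nonzero couplings. To leading order the density jumps by $\sqrt{2P/g}$, where $P$ is the ideal pressure of the minority spin component. Beyond the jump the gas is almost fully condensed and polarized over distances comparable to the healing length at coexistence. The proof does not reach the couplings of $^7$Li, and it does not establish order of infinite range.
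\end{abstract}

\maketitle

An optical trap leaves the spin of an atomic Bose gas free, so that the gas can order magnetically as well as condense. A spin-1 gas has a ferromagnetic ground state when its singlet scattering length $a_0$ exceeds the quintet one $a_2$ \cite{Ho,KT}. Spinor $^7$Li, with $a_0/a_2\approx3.5$, lies far inside this regime \cite{Huh}. It raises the question of how the two orders set in at finite temperature.

Natu and Mueller proposed that a strongly ferromagnetic gas magnetizes first and condenses later \cite{NM}. How and Yip \cite{HY} showed that the magnetized normal solution of the Hartree-Fock (HF) equations is unstable, as He, Gao and Yu had found for spin $\frac12$ \cite{HGY}. They predicted a joint first order transition instead, which disappears above a threshold Zeeman field.

HF theory cannot settle the order of the transition, since it also finds a jump where the true transition is continuous \cite{BG}. Other approximations give mixed answers. The expansion about four dimensions \cite{Sz} and the nonperturbative renormalization group \cite{DD} favor a transition of first order induced by fluctuations, in the sense of Refs.~\cite{CW}. Perturbation theory in three dimensions finds a stable fixed point for the same $O(3)\times O(2)$ field theory \cite{CPPV}. For $^7$Li, the condensate jumps of Refs.~\cite{HY} and \cite{DD} differ by two orders of magnitude.

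The usual rigorous methods do not apply either. Quantum Pirogov-Sinai theory \cite{QPS} needs phases that are close to classical configurations and have short-range correlations. Entropy-driven transitions with a gapless phase have been proved by reflection positivity \cite{RP}, which is not available for the gas considered here. The recent proof of condensation at positive temperature in the hard-sphere gas \cite{OA} concerns the condensed phase and not the order of a transition.

In this letter we prove that the exact pressure of the lattice gas has a first order singularity when $a_2/a_0$ is small. We also find the position and size of the jump to leading order, and we show that it survives any fixed Zeeman field. To our knowledge this is the first proof of a first order transition in a weakly interacting spinor Bose gas. We begin with the model and the two states that compete in it. We then state the theorem, outline the estimate behind it, and discuss its physical content. The Supplemental Materials (SM) contain the full proof.

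\emph{Theoretical model.} Let $b_x$ be the Cartesian triplet of annihilation operators at a site $x$ of a cubic torus $\Lambda$. Write $n_x$ for the number of atoms, $F_x$ for their spin and $A_x=b_x\cdot b_x$ for the singlet pair operator. With $k_BT=1$, the grand canonical Hamiltonian of a set of sites $D$ is
\begin{equation}
H_D=t\sum_{xy\subset D}k_{xy}+\sum_{x\in D}\Big[\frac g2n_x(n_x-1)+GA_x^\dagger A_x+h(n_x-F_x^z)-\mu n_x\Big].
\label{H}
\end{equation}
Here $k_{xy}=(b_x-b_y)^\dagger\cdot(b_x-b_y)$, and the first sum runs over nearest-neighbor bonds. This is the Hamiltonian of Ref.~\cite{HY} on a lattice of spacing $a$, with
\[
t=\frac{\hbar^2}{2ma^2},\qquad g=\frac{C_1+C_2}{a^3},\qquad G=-\frac{C_2}{2a^3}.
\]
Thus $g\propto a_2$ and $G\propto a_0-a_2$, and both interactions in \eqref{H} are repulsive. We take $h\ge0$, so that $\mu$ is the chemical potential of the component $m=+1$. Its spinor is denoted by $e$ and obeys $e\cdot e=0$.

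Let $Z=\tr e^{-H_\Lambda}$ and $p_\Lambda=|\Lambda|^{-1}\ln Z$. The limit $p(\mu)$ of $p_\Lambda$ exists and is convex \cite{Ru}, and its derivative is the density $\rho$. The ideal pressures of the three components at $\mu=0$ are
\begin{equation}
P_m=-\int_{[-\pi,\pi]^3}\frac{d^3k}{(2\pi)^3}\ln\big(1-e^{-\epsilon_k-h(1-m)}\big),\qquad\epsilon_k=2t\sum_i(1-\cos k_i).
\end{equation}
We set
\begin{equation}
\Pi=P_1+P_0+P_{-1},\qquad P=P_{-1},\qquad r=(2P/g)^{1/4},\qquad\mu_0=gr^2=\sqrt{2gP}.
\end{equation}

\emph{Competing states.} A heuristic comparison explains these scales. At small $\mu$ and weak coupling, a thermal gas has pressure close to $\Pi$. A condensate of amplitude $R$ in the spinor $e$ gains $\mu R^2-gR^4/2$. It also gives the component $m=-1$ an energy $4GR^2$. For large $R$ that component is expelled, and its pressure $P$ is lost. At $\mu=\mu_0$ the condensed state therefore has pressure
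\begin{equation}
\Pi-P(1-R^2/r^2)^2,
\end{equation}
which equals that of the thermal gas at $R=r$. The healing length $\sqrt{t/\mu_0}$ is also of order $r$.

This comparison gives the pressure only up to a small error. A crossover, a narrow intermediate phase or a mixture of large domains could all hide within that error. The theorem rules these out as ways of crossing from one density to the other.

\emph{Exact transition.} For a cube $K$, let $\bar b_K$ be the average of $b_x$ over $K$, and let $S_K$ be the total spin quantum number in $K$. The local condensate density and the local magnetization are
\[
\rho_c=\av{\bar b_K^\dagger\cdot\bar b_K},\qquad\rho_F=\av{S_K}/|K|.
\]
Neither exceeds $\rho$. Statements about these expectations refer to any limit of the torus Gibbs states.

\textbf{Theorem.} \emph{Fix $t>0$, $h\ge0$ and $0<\varepsilon<\frac14$. There are $G_0,\gamma>0$, and for each $G\in(0,G_0]$ there is $g_0>0$, with the following property. For every $g\in(0,g_0]$ there is a $\mu_*$ with $|\mu_*-\mu_0|\le\varepsilon\mu_0$ such that:}

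(i) \emph{The pressure is not differentiable at $\mu_*$. Its one-sided derivatives satisfy}
\begin{equation}
p'(\mu_*^-)\le\varepsilon r^2,\qquad|p'(\mu_*^+)-r^2|\le\varepsilon r^2.
\end{equation}

(ii) \emph{Let $K$ have side $\lfloor\gamma r\rfloor$. For all $\mu<\mu_*$, both $\rho_c$ and $\rho_F$ are at most $\varepsilon r^2$. For all $\mu>\mu_*$, both are at least $(1-\varepsilon)\rho$.}

(iii) \emph{If $h>0$, the bulk magnetization $\av{F_x^z}$ is at most $\varepsilon r^2$ for $\mu<\mu_*$ and at least $(1-\varepsilon)\rho$ for $\mu>\mu_*$.}

The volume tends to infinity with all couplings fixed. The singularity is therefore a property of the many-body Hamiltonian itself, and no mean-field limit is taken.

\emph{Cost of an interface.} Divide the lattice into blocks of side about $r$, and call a block dense if it holds at least $r^2/2$ atoms per site. A face between a dense and a dilute block costs a free energy of order $r^3$. To turn this into a Peierls bound, the regions on the two sides must be compared with the \emph{exact} pressure. Any error per unit volume would overwhelm the cost of a large interface.

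We make the comparison without solving for either phase. We lay copies of a region over one another in random order until they cover the torus, as in the dead leaves model \cite{Ma}. By strong subadditivity of the entropy \cite{LR}, the visible pieces keep their share of the free energy. A diamagnetic inequality aligns the phases and spins on their boundaries, and the pieces can then be joined into one trial state. The error is a small fraction of the interface cost. It follows that almost all blocks are dense or almost all are dilute, so the density must jump.

\emph{Experimental signature.} The lattice may be much finer than the thermal wavelength $\lambda_T$, and then $P\approx(a/\lambda_T)^3\Li_{5/2}(e^{-2h})$. In terms of the couplings $c_i=C_i/\lambda_T^3$ of Ref.~\cite{HY}, the leading behavior becomes
\begin{equation}
\mu_*\approx\sqrt{2(c_1+c_2)\Li_{5/2}(e^{-2h})},\qquad
\frac{\lambda_T^3}{a^3}\,\Delta\rho\approx\sqrt{\frac{2\Li_{5/2}(e^{-2h})}{c_1+c_2}}.
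\end{equation}
At $h=0$ the HF ferromagnetic instability lies near $\mu=2|c_2|\zeta(3/2)$ in this regime. Since $\mu_*$ tends to zero with $c_1+c_2$, the exact transition occurs well before that point.

In the local density approximation, a trapped gas has a polarized core with a sharp edge. By part (iii), the edge persists in any fixed Zeeman field once $g$ is small enough. The threshold field of Ref.~\cite{HY} thus has no bound that is uniform in $a_2$.

\emph{Conclusion.} We have proved that the quantum spin-1 gas has a true first order transition near its ferromagnetic stability boundary. Condensate and magnetization rise together at one chemical potential. In this regime the jump predicted in Ref.~\cite{HY} is not an artifact of the HF approximation.

The result has three limits. First, $g_0$ is not explicit, and the constants are not uniform in the lattice spacing. The theorem therefore covers neither $^7$Li nor the continuum limit. Second, at $h=0$ the order of the dense phase is proved only up to the length $\gamma r$. Third, the magnetization of the dilute phase is bounded only by a small fraction of the jump. A normal ferromagnet is excluded on that scale, but we have not shown that this magnetization is exactly zero.

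\bigskip
\begin{center}\textbf{\large Supplemental materials}\end{center}

\section{I. Choice of parameters}

Constants $c,C>0$ depend only on $t$ and $h$, and $|D|$ is the number of sites in $D$. Until the last part of Sec.~V we take $\mu=\mu_0(1+\tau)$ with $|\tau|\le\delta$.

The torus consists of $M^3$ cubic \emph{blocks} $B$ of side $L=\ell\lceil r/\ell\rceil$. Each block is divided into cubic \emph{cells} $Q$ of side $\ell$. The \emph{skin} of a block is its five outermost layers of cells. Distances are measured in the maximum norm.

We choose $\delta$ first, then $\ell$ and $G_0$, then $G$, then $g$, and finally let $M\to\infty$. The symbol $o(1)$ denotes a quantity that vanishes as $g\to0$, uniformly in $M$, $\tau$, the region and the state. For example, the skin is a fraction $o(1)$ of a block. We write $\eta_0$ for an error of the form $CG+o(1)$ plus a term that vanishes as $\ell\to\infty$, and we put $\eta=\eta_0+C\delta$. Both $\eta$ and $\eta_0/\delta$ can be made as small as we wish.

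For a state of finite energy, let $\Phi_D=S(D)-\av{H_D}$, where $S(D)$ is the entropy of its restriction to $D$. We use the following standard facts \cite{LR,We,LSY}.

(F1) $\ln Z$ is the maximum of $\Phi_\Lambda$. For disjoint sets, $\Phi_{D\cup D'}\le\Phi_D+\Phi_{D'}$, because entropy is subadditive and $k_{xy}\ge0$.

(F2) The conditional entropy $S(Y|X)=S(XY)-S(X)$ does not increase when $X$ is enlarged.

(F3) Measuring modes $X$ in the coherent state basis gives a random field $z$ with the Husimi distribution, whose mean we denote by $\E$. In expectations, antinormally ordered operators on $X$ may be replaced by functions of $z$. The entropy $S(X)$ is at most the classical (Wehrl) entropy of $z$. The conditional entropy $S(Y|X)$ is at most the mean entropy of the state of $Y$ given $z$. If $d$ measured modes contain $N$ atoms, then $\sum|z|^2$ has mean and variance $N+d$.

\section{II. Local free energy}

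Let $z_x\in\mathbb C^3$ be the Husimi field, let $u_Q$ be its average over a cell, and put $v_Q=|u_Q|/r$. A number $r_0$, independent of $g$, is fixed in the proof below. Set $V(v)=(1-v^2)^2$ for $v>r_0/r$, and $V(v)=0$ otherwise. For a union of blocks $D$ define $\W_D=\E W_D$, where
\begin{equation}
\begin{split}
W_D={}&\sum_Q\ell^3V(v_Q)+\ell\sum_{Q\sim Q'}|u_Q-u_{Q'}|^2+r^{-2}\sum_x|z_x-u_{Q(x)}|^2\\
&+\sum_{xy\subset\text{skin}}|z_x-z_y|^2+r^{-4}\sum_{x\in\text{skin}}|z_x|^4.
\end{split}
\end{equation}
All sums are restricted to $D$. Here $Q\sim Q'$ means that the cells share a face, and $Q(x)$ is the cell of $x$.

\medskip
\textbf{Lemma 1.} \emph{In every state, $\Phi_D\le(\Pi+\eta_0+C|\tau|)|D|-c\W_D$.}

\emph{Proof. Skin.} Set aside half of $tk_{xy}$ on skin bonds and half of $gn_x^2/2$ on skin sites. We have $\E|z_x-z_y|^2=\av{k_{xy}}+6$ and $\E|z_x|^4\le2\av{n_x^2}+C$. The parts set aside therefore control the last two terms of $\W_D$, up to $o(1)|D|$. With their halved coefficients, skin cells obey the estimates below with an extra error $C\ell^3$ each. These errors add up to $o(1)|D|$.

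\emph{Gradient.} Let $T_Q$ be the kinetic energy of the bonds inside $Q$. Let $T_Q^{\rm ax}$ be the part carried by the $3(\ell-1)$ nonconstant Neumann modes that depend on one coordinate only.

For $Q\sim Q'$, let $f(1),\dots,f(2\ell)$ be the averages of a one-particle wave function over the successive cross sections of the two cells. Its two cell averages differ by an amount whose square is at most $\ell\sum_j|f(j+1)-f(j)|^2$. The quantity $t\ell^2\sum_j|f(j+1)-f(j)|^2$ is bounded by the energy of the axial modes in that direction plus that of the connecting bonds. Each axial mode enters at most two pairs.

After second quantization, the energies $\frac12T_Q^{\rm ax}$ and the bonds between cells therefore dominate
\[
\frac t8\,\ell\sum_{Q\sim Q'}(\bar b_Q-\bar b_{Q'})^\dagger\cdot(\bar b_Q-\bar b_{Q'}).
\]
Each cell keeps $\tilde T=T_Q-\frac12T_Q^{\rm ax}$.

\emph{Interaction.} In a cell write $b_x=\bar b_Q+\phi_x$. Let $N_0$ count the atoms in the constant mode and $N'$ the others. Subtracting the cell average of $A_x$ can only decrease $\sum_xA_x^\dagger A_x$. It turns $A_x$ into $a_x(\bar b_Q)$, where
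\[
a_x(u)=2u\cdot\phi_x+\phi_x\cdot\phi_x-\ell^{-3}\sum_{y\in Q}\phi_y\cdot\phi_y.
\]
Antinormal ordering of $\bar b_Q$ then gives $\sum_xa_x(u_Q)^\dagger a_x(u_Q)-4N'/\ell^3$.

Next, $\sum_xn_x^2\ge N_0^2/\ell^3$. By (F3), the expectation of the $g$ and $\mu$ terms is at least
\[
\ell^3\,\E\big[P(v_Q^4-2v_Q^2)-(C|\tau|+o(1))v_Q^2\big]-o(1)\av{N'}.
\]
Since $\tilde T\ge cN'/\ell^2$, the energy $\tilde T/\ell$ covers all these multiples of $N'$ when $G$ and $g$ are small. It also covers a term $r^{-2}N'$, which controls the third term of $\W_D$. Let $\hat T$ be $(1-1/\ell)\tilde T$ plus the Zeeman energy of the nonconstant modes.

\emph{Entropy.} Measure the constant modes of all cells, and apply (F3) and subadditivity. Up to an ordering constant $C$, the nonconstant modes of a cell and the Zeeman energy of its constant mode contribute at most $\E\ln\Xi(u_Q)$. Here
\[
\Xi(u)=e^{-h\ell^3(|u|^2-F^z(u))}\tr\exp\Big(-\hat T-G\sum_xa_x(u)^\dagger a_x(u)\Big),\qquad F(u)=-i\bar u\times u.
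\]
Let $Z_m$ be the ideal partition function of component $m$ with energy $\hat T$. Riemann sums give $\ell^{-3}\ln Z_m\to P_m$ as $\ell\to\infty$, since the axial modes contribute only $O(\ell\ln\ell)$ to $\ln Z_m$. Clearly $\Xi\le Z_1Z_0Z_{-1}$. We claim that
\begin{equation}
\limsup_{|u|\to\infty}\Xi(u)\le Z_1Z_0.
\label{freeze}
\end{equation}

Take a sequence with $|u|\to\infty$ and $u/|u|\to\hat u$, along which $\Xi$ stays away from zero. If $h>0$, this forces $\hat u\propto e$. The trace in $\Xi$ is at least one, by the vacuum trial state, and $S-\frac12\av{\hat T}$ is bounded above. The corresponding Gibbs states therefore have bounded $\av{\hat T}$ and bounded $\sum_x\av{a_x^\dagger a_x}$.

A subsequence converges in trace norm to a state $\omega$. The entropies converge too, because $\tr e^{-\beta\hat T}<\infty$ for every $\beta>0$ \cite{We}. If $\mathcal P$ projects on $N'\le j$, then $\mathcal Pa_x(u)/|u|\to2\mathcal P\,\hat u\cdot\phi_x$ in norm. Hence $\hat u\cdot\phi_x\,\omega=0$ for all $x$, so one spin component is empty in $\omega$.

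For $h>0$ the empty component is $m=-1$. For $h=0$ all components are equivalent. Thus $S-\av{\hat T}\le\ln(Z_1Z_0)$ in $\omega$, and lower semicontinuity of the energy gives \eqref{freeze}. Choose $r_0$ so that $\ln\Xi\le\ln(Z_1Z_0)+1$ for $|u|>r_0$.

It remains to bound the Wehrl entropy of the variables $\ell^{3/2}u_Q$. For any function $q$, it is at most $\E q+\ln\int e^{-q}$. In each block choose a spanning tree of cells and a root. Let $q$ be the sum of $(t\ell/16)|u_Q-u_{Q'}|^2$ over tree edges and of $v_Q^2$ over roots. The Gaussian integral contributes $C\ln\ell$ per cell and $C\ln r$ per block, which is at most $\eta_0|D|$. The mean of $q$ uses half of the gradient term.

\emph{Sum.} The $\Xi$ term and the potential of a cell add up to at most
\[
\ell^3\big[\Pi+\eta_0-PV(v_Q)+(C|\tau|+o(1))v_Q^2\big].
\]
This holds separately for $|u_Q|\le r_0$ and for $|u_Q|>r_0$. The bound $v^2\le C(1+V)$ absorbs the last term and the root terms. $\square$

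\medskip
\emph{Trial states.} Let $R_x\ge0$ be a profile on a union of cells $U$. In each cell take the ideal thermal state, at $\mu=0$, of the nonconstant periodic modes with $m=1,0$. Include $m=-1$ only if $R$ vanishes throughout the cell. Then displace $b_x$ by $R_xe$.

The thermal density is at most $C$ in three dimensions. In spin components $A=b_0^2-2b_1b_{-1}$, so the singlet energy is at most $CG$ per site for every $R$. Also $\av{n_x(n_x-1)}\le R_x^4+C(1+R_x^2)$, and the thermal energy of the bonds between cells is at most $C|U|/\ell$. Therefore
\begin{equation}
\Phi_U\ge(\Pi-\eta)|U|-C\sum_{xy\subset U}(R_x-R_y)^2-C{\sum_x}'(1-R_x^2/r^2)^2.
\label{trial}
\end{equation}
The prime omits the cells on which $R$ vanishes. The same computation for the constant profiles $0$ and $r$ gives
\begin{equation}
p_\Lambda\ge\Pi+\max(0,2P\tau)-\eta_0.
\label{lower}
\end{equation}
Together with Lemma 1, this yields
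\begin{equation}
\Phi_D-p_\Lambda|D|\le2\eta|D|-c_0\W_D
\label{rough}
\end{equation}
for a constant $c_0>0$.

\medskip
\emph{Labels.} Let $N_B$ be the number of atoms in a block and $\nu_B=N_B/(r^2|B|)$. The block has label $1$ if $\nu_B\ge\frac12$, and label $0$ otherwise. The functions
\[
f_0(\nu)=\min\{1,(\nu-\tfrac12)_+\},\qquad f_1(\nu)=(\tfrac12-\nu)_+
\]
penalize the wrong label. Write $f_{\sigma,B}=|B|\av{f_\sigma(\nu_B)}$. We also need the single wells
\[
U_1(v)=(1-v^2)^2,\qquad U_0(v)=(1+v^4)\mathbf 1_{v>r_0/r}.
\]

\textbf{Lemma 2.} \emph{For $\sigma\in\{0,1\}$, and for blocks $B,B'$ that share a face,}
\begin{align}
\E\sum_{Q\subset B}\ell^3U_\sigma(v_Q)&\le C(\W_B+f_{\sigma,B})+o(1)|B|,\label{2a}\\
\W_{B\cup B'}+f_{0,B}+f_{1,B'}&\ge c|B|,\label{2b}\\
\av{\dist(\nu_B,\{0,1\})}&\le C\big(\sqrt{\W_B/|B|}+\W_B/|B|\big)+o(1).\label{2c}
\end{align}

\emph{Proof.} Fix $z$ and put $\xi=W_B/|B|$. Since $L\le2r$, the discrete Poincar\'e inequality bounds the variance of $u_Q/r$ over the block by $C\xi$. Also $\dist(v,\{0,1\})^2\le V(v)+o(1)$. Hence there is an $s\in\{0,1\}$ for which the average of $(v_Q-s)^2$ is at most $C\xi+o(1)$.

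The quantity $\tilde\nu_B=\sum_{x\in B}|z_x|^2/(r^2|B|)$ exceeds the average of $v_Q^2$ by at most $\xi$. So
\[
|\tilde\nu_B-s|\le C(\sqrt\xi+\xi)+o(1).
\]
If $s=\sigma$, use $U_s(v)\le C[V(v)+(v-s)^2]$. If $s\ne\sigma$, the last display gives $f_\sigma(\tilde\nu_B)+\xi\ge c$, and we use $U_\sigma\le C(1+V)$. In either case the average of $U_\sigma$ is at most $C[\xi+f_\sigma(\tilde\nu_B)]+o(1)$.

On $B\cup B'$ the same argument gives one $s$ for both blocks, and it disagrees with one of the labels $0,1$.

Finally, by (F3), $\tilde\nu_B$ differs from $\nu_B$ by $o(1)(1+\nu_B)$ in root mean square. The functions $f_\sigma$ are Lipschitz and are constant above $3/2$, so $\E f_\sigma(\tilde\nu_B)=\av{f_\sigma(\nu_B)}+o(1)$. Taking means proves all three bounds. $\square$

\section{III. Comparison with the exact pressure}

For a set of sites $A$ and vectors $z_y$ on its outer neighbors, define
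\[
Z_A(z)=\tr\exp\Big(-H_A-t\sum_{x\in A,\;y\notin A,\;x\sim y}(b_x-z_y)^\dagger\cdot(b_x-z_y)\Big).
\]
The next lemma uses the loop expansion familiar from Heisenberg ferromagnets \cite{To}.

\medskip
\textbf{Lemma 3.} \emph{$Z_A(z)\le Z_A(|z|e)$, where $|z|e$ stands for the vectors $|z_y|e$.}

\emph{Proof.} Represent each atom by two symmetrized spins $\frac12$. On one site,
\[
A_x^\dagger A_x=\sum_{i\ne j}(1-F_i\cdot F_j)=\sum_{i\ne j}\Big(2-\frac12\sum_{\alpha,\beta=1}^2\mathcal X_{i\alpha,j\beta}\Big),
\]
where $\mathcal X$ exchanges two constituent spins. The operator $n_x-F_x^z$ counts the down constituents.

Cut off the total particle number, and expand the trace in a Dyson series in the hopping, the exchanges and the sources. Write all symmetrizers as averages of permutations. Every term is then a nonnegative weight, depending on $z$ only through $|z|$, times a product of traces over loops of constituent lines.

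Between vertices a line carries a matrix $\operatorname{diag}(1,e^{-hs})$ with $s\ge0$. A source or sink joins two lines through the symmetric $2\times2$ matrix that represents $z_y$ or $\bar z_y$. Its Hilbert-Schmidt norm is $|z_y|$.

A loop without sources has a positive trace that does not depend on $z$. Any other loop contains at least two source or sink matrices. By H\"older's inequality, the modulus of its trace is at most the product of their norms. For $z_y=|z_y|e$ all these matrices are positive multiples of the projector on spin up, and equality holds. Sum the series and remove the cutoff. $\square$

\medskip
The \emph{rim} $\partial D$ consists of the blocks of $D$ that touch a block outside $D$, at a face, an edge or a corner.

\medskip
\textbf{Lemma 4.} \emph{Partition $\Lambda$ into unions of blocks $D_i$, each with its own state. For either $\sigma\in\{0,1\}$,}
\[
\sum_i\Phi_{D_i}\le\ln Z+C\sum_i\Big[\W_{\partial D_i}+\eta|\partial D_i|+\sum_{B\subset\partial D_i}f_{\sigma,B}\Big].
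\]

\emph{Proof.} Consider one piece $D$, with core $A=D\setminus\partial D$, and measure the field on its rim. There are $o(1)|\partial D|$ bonds from core to rim, and antinormal ordering costs $3t$ on each. By (F3), the variational principle, and Lemmas 1 and 3,
\begin{equation}
\Phi_D\le\Phi_{\partial D}+\E\ln Z_A(z)+o(1)|\partial D|\le(\Pi+\eta)|\partial D|+\E\ln Z_A(|z|e).
\label{cut}
\end{equation}

We now build a profile on the rim that equals $|z_x|$ next to the core and $\sigma r$ next to the other pieces. Let $d(x)$ be the distance to $A$, taken as infinite if $A$ is empty. All sites with $1\le d\le L$ lie in the rim, and those with $1\le d\le5\ell$ lie in its skin.

Let $\psi$ fall linearly from $1$ to $0$ between $d=2\ell$ and $d=3\ell$. Let $\chi$ do the same between $d=L/4$ and $d=L/2$. Set
\[
\bar R_x=\ell^{-3}\sum_{y\in x+[0,\ell)^3}(|u_{Q(y)}|-r_0)_+,\qquad
R_x=\psi_x|z_x|+(1-\psi_x)\big[\chi_x\bar R_x+(1-\chi_x)\sigma r\big].
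\]
The average $\bar R_x$ is needed only for $2\ell\le d\le L/2$. There it involves a group of $2\times2\times2$ cells inside the rim. We estimate the two sums in \eqref{trial}.

Across a bond, $\bar R$ changes by at most $\ell^{-1}$ times the largest nearby $|u_Q-u_{Q'}|$. Its gradient energy is therefore bounded by the second term of $W_{\partial D}$, times $C$.

For $d\le3\ell$, the gradient of $|z|$ is bounded by the fourth term. The cutoff $\psi$ adds $C\ell^{-2}\sum(|z_x|-\bar R_x)^2$. The Poincar\'e inequality on each group of eight cells bounds this by $C$ times the fourth term, plus $Cr_0^2$ per skin site. In this layer $(1-R^2/r^2)^2\le1+R^4/r^4$, which is controlled by the fifth term and the skin volume.

For $d>3\ell$, the cutoff $\chi$ adds at most $C\sum(\bar R_x/r-\sigma)^2$. Both this and the last sum in \eqref{trial} are at most $C\sum_Q\ell^3U_\sigma(v_Q)+o(1)|\partial D|$. For $\sigma=1$, this follows from $(v-1)^2\le U_1(v)$ and $(v-1)^4\le U_1(v)$. For $\sigma=0$, note that $R$ vanishes on a cell unless a nearby cell has $|u_Q|>r_0$.

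By \eqref{2a}, the mean of the two sums is at most $C$ times the bracket in the lemma.

Now measure all pieces independently. Put on each core the Gibbs state of $Z_A(|z|e)$, and put on the union of the rims the trial state with profile $R$. The profile is constant across the boundaries between pieces. Thermal atoms add at most $C$ to the energy of each bond from core to rim. The resulting product state has $\Phi_\Lambda\le\ln Z$. Insert \eqref{trial}, average over the outcomes, and compare with \eqref{cut}. $\square$

\medskip
For a state on $\Lambda$, let $w_B$ be the sum of the terms of $\W_\Lambda$ that involve $B$. Each term involves one block, or two blocks that share a face. The next lemma replaces the chessboard estimate of Refs.~\cite{RP}. Its entropy step is Shearer's argument \cite{Sh}. Strong subadditivity was combined with averaging over translations, for another purpose, in Ref.~\cite{HLS}.

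\medskip
\textbf{Lemma 5.} \emph{For every state, every nonempty union of blocks $D$, and either $\sigma$,}
\begin{equation}
\Phi_D-p_\Lambda|D|\le C_0\Big[\sum_{B\subset\partial D}(w_B+f_{\sigma,B})+\eta|\partial D|+\frac{|\partial D|}{|D|}\sum_{B\subset D}f_{\sigma,B}\Big].
\label{leaves}
\end{equation}

\emph{Proof.} Let $D$ contain $m$ blocks, of which $m'$ are in the rim. Put the $M^3$ block translations of $D$ in a uniformly random order. Assign each block of the torus to the first translate that contains it. Give each visible piece the restriction of the translated state.

Translated back, a given piece is a random subset $D'$ of $D$ that contains each block with probability $1/m$. Order the blocks of $D$. By the chain rule and (F2),
\[
S(D')\ge\sum_{B\subset D'}S(B\,|\,\text{all earlier blocks of }D).
\]
The average of $S(D')$ is thus at least $S(D)/m$. Each on-site term of $H_D$ appears in $H_{D'}$ with probability $1/m$. Each bond term is nonnegative and appears with probability at most $1/m$. Hence the average of $\Phi_{D'}$ is at least $\Phi_D/m$.

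A block of $\partial D$ lies in $\partial D'$ with probability at most $1/m$. Any other block $B$ of $D$ has all 26 neighbors in $D$. At most $m+m'$ translates contain $B$ or a given neighbor, so both lie in $D'$ with probability at least $1/(m+m')$. Therefore $B$ lies in $\partial D'$ with probability at most $26m'/m^2$.

Apply Lemma 4, average over the order, and multiply by $m/M^3$. With $q_B=w_B+f_{\sigma,B}+\eta|B|$ we obtain
\[
\Phi_D-p_\Lambda|D|\le C\Big[\sum_{B\subset\partial D}q_B+\frac{m'}m\sum_{B\subset D}q_B\Big].
\]
If the left side is negative, \eqref{leaves} is trivial. Otherwise \eqref{rough} gives $\W_D\le C\eta|D|$. Then $\sum_{B\subset D}w_B\le2\W_D+\sum_{B\subset\partial D}w_B$ finishes the proof. $\square$

\section{IV. Probability of an interface}

Probabilities now refer to a measurement of the occupation numbers in the Gibbs state. Fix $\theta=\varepsilon/4$. Consider a pattern of labels $\sigma_B$ in which each label covers at least a fraction $\theta$ of the blocks. Let $\Gamma$ be the union of the blocks that share a face with a block of the opposite label. Let $d(B)$ be the distance to $\Gamma$, in blocks.

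\medskip
\textbf{Lemma 6.} \emph{There are an integer $J$ and a number $\theta'\in(0,\theta]$, independent of $g$ and $M$, with the following property. Let $\mathcal A_\sigma$ be the event that the measured labels agree with $\sigma$ wherever $d(B)\le J$, and differ from it on at most $\theta'M^3$ blocks. Then $\operatorname{Prob}(\mathcal A_\sigma)\le e^{-c|\Gamma|}$.}

\emph{Proof.} Introduce the penalty
\[
X=\lambda\sum_Ba_B|B|f_{\sigma_B}(\nu_B),\qquad a_B=\alpha+\mathbf 1_{d(B)\le J},\qquad\alpha=\frac{(2J+1)^3|\Gamma|}{\theta|\Lambda|},
\]
where $\lambda$ is a large constant.

\emph{Variational bound.} Take any state and put $Y=\ln Z-\Phi_\Lambda+\av X$. Define
\[
E_j=\sum_{d(B)\le j}w_B+\sum_{B\subset\Gamma}f_{\sigma_B,B}.
\]
By \eqref{2b}, $E_0\ge c|\Gamma|$. Fix $\kappa>0$ by $C_0(e^{2\kappa}-1)=c_0/8$, and let $i\ge0$ maximize $e^{-\kappa i}E_i$. Then
\begin{equation}
E_i\ge ce^{\kappa i}|\Gamma|,\qquad E_{i+2}\le e^{2\kappa}E_i,\qquad E_{J+1}\le e^{\kappa(J+1)}E_i.
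\label{growth}
\end{equation}

Split the torus into the collar $U=\{d\le i+1\}$ and the two regions $D^s=\{d\ge i+2,\ \sigma_B=s\}$. Their rims lie in the layer $d=i+2$. Also $\W_U\ge\frac12\sum_{d\le i}w_B$. Use (F1), then \eqref{rough} on $U$ and \eqref{leaves} on $D^0$ and $D^1$. This gives
\begin{equation}
\ln Z-\Phi_\Lambda\ge\frac{3c_0}8E_i-\frac{c_0}2\sum_{B\subset\Gamma}f_{\sigma_B,B}-C\eta(2i+5)^3|\Gamma|-C_0\mathcal F,
\label{balance}
\end{equation}
where $\mathcal F$ collects the terms of \eqref{leaves} that contain $f$. By \eqref{growth}, the $\eta$ term is at most $c_0E_i/8$ for small $\eta$, whatever the value of $i$. The sum over $\Gamma$ is at most $\av X/\lambda$.

If $i+2>J$, use $\mathcal F\le2(2i+5)^3|\Gamma|$. By \eqref{growth}, a large fixed $J$ makes $C_0\mathcal F\le c_0E_i/8$.

If $i+2\le J$, both rims lie where $a_B\ge1$. If $|D^s|\ge\theta|\Lambda|/2$, then $|\partial D^s|/|D^s|\le2\alpha$, so the contribution of $D^s$ to $\mathcal F$ is at most $2\av X/\lambda$. Otherwise $|D^s|\le|U|$. We then use \eqref{rough} on $D^s$ in place of \eqref{leaves}, which adds only to the $\eta$ term.

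In all cases, a large fixed $\lambda$ gives
\begin{equation}
Y\ge c_0E_i/8\ge c|\Gamma|.
\label{Y}
\end{equation}

\emph{Passage to probabilities.} We need to bound $\tr(e^{-X}e^{-H})$, where $H=H_\Lambda$. Work in a sector of fixed particle number, which has finite dimension. Write $e^{-X}e^{-H}$ as the product, for $j=n,\dots,1$, of the factors
\[
e^{-jX/n}e^{-H/n}e^{(j-1)X/n}=1-(X+H_{j/n})/n+O(n^{-2}),\qquad H_s=e^{-sX}He^{sX}.
\]
Apply H\"older's inequality with Schatten exponent $n$, and let $n\to\infty$. The result is
\[
\tr(e^{-X}e^{-H})\le\max_{0\le s\le1}\tr\exp\big[-X-\tfrac12(H_s+H_s^\dagger)\big].
\]

Only hops between different blocks fail to commute with $X$. A hop between $B$ and $B'$ changes $X$ by an amount $\Delta$ with $|\Delta|\le\lambda(a_B+a_{B'})/r^2=o(1)$. In the Hermitian part of $H_s$ its amplitude is multiplied by $\cosh(s\Delta)$. By Cauchy-Schwarz, this lowers the bond energy by at most $t(\max\Delta^2)(n_x+n_y)$. Summing over bonds and then over sectors,
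\[
\tr(e^{-X}e^{-H})\le\tr e^{-H-X+\mathcal R},\qquad
\mathcal R=\frac{C\lambda^2}{r^4}\sum_B\big(\alpha+\mathbf 1_{d(B)\le J+1}\big)^2N_B.
\]

In any state, \eqref{2c} gives $\av{N_B}\le Cr^2(|B|+w_B)$. By \eqref{rough}, $\sum_Bw_B\le C(\eta|\Lambda|+\ln Z-\Phi_\Lambda)$. The numbers $\alpha$ and $\alpha|\Lambda|/|\Gamma|$ are bounded independently of $g$ and $M$. With \eqref{growth} and \eqref{Y}, it follows that
\[
\av{\mathcal R}\le o(1)(E_i+\ln Z-\Phi_\Lambda)\le Y/2.
\]
So every state satisfies $\Phi_\Lambda-\av X+\av{\mathcal R}\le\ln Z-c|\Gamma|$. The variational principle now gives $\tr(e^{-X}e^{-H})\le Ze^{-c|\Gamma|}$.

On $\mathcal A_\sigma$ we have $X\le\lambda(2J+1)^3(\theta'/\theta)|\Gamma|$. Choose $\theta'$ so that this is at most $c|\Gamma|/2$, and apply Markov's inequality. $\square$

\medskip
\textbf{Lemma 7.} \emph{The probability that the fraction of dense blocks lies in $[2\theta,1-2\theta]$ tends to zero as $M\to\infty$.}

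\emph{Proof.} Consider the faces between blocks with opposite measured labels. Link two faces if a block adjacent to one is within distance $2J+1$ of a block adjacent to the other. Each resulting cluster is a closed surface modulo 2. Its \emph{size} is the side, in blocks, of the smallest cube containing its adjacent blocks, and is at most $M$. A cluster of $k$ faces has size at most $C_Jk$. At most $C_J^k$ such clusters contain a given face.

Choose $b$ so that $\sum_{s\ge1}s^3e^{-bs}\le\theta'$. Let $s_*$ be the smallest $s$ for which more than $M^3e^{-bs}$ clusters have size $s$, with $s_*=\infty$ if there is none. A cluster of size below $s_*$ has size at most $(3/b)\ln M$. For large $M$ it therefore encloses a set of blocks inside its cube.

Flip the labels inside each such cluster in turn. This changes at most $\theta'M^3$ labels. It produces a pattern $\sigma$ whose interface consists exactly of the clusters of size at least $s_*$. On the event in the lemma, each label of $\sigma$ covers at least a fraction $\theta$. In particular $s_*$ is finite.

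The blocks within distance $J$ of a retained cluster form a connected set, if contact at edges and corners is allowed. This set cannot cross a removed cluster, since the two clusters would be linked. It cannot lie inside one, since the retained cluster has the larger size. No label in it is flipped, so $\mathcal A_\sigma$ occurs.

The retained clusters determine $\sigma$ up to a global flip. If they have $k$ faces in total, then $|\Gamma|\ge k|B|/3$. Lemma 6 bounds the probability by $e^{-\beta k}$, where $\beta=c|B|/3$ diverges as $g\to0$.

For $s_*=s$ there are at least $n_s=\max(1,M^3e^{-bs})$ retained clusters, each with at least $s/C_J$ faces. For large $\beta$ this gives $e^{-\beta k/2}\le e^{-2sn_s}$. The sum of the other factor $e^{-\beta k/2}$ over all collections of such clusters is at most
\[
\exp\Big[3M^3\sum_{j\ge\max(1,s/C_J)}(C_Je^{-\beta/2})^j\Big]\le e^{n_s}.
\]
The total probability is thus at most $2\sum_{s\ge1}e^{-sn_s}$. This tends to zero by dominated convergence. $\square$

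\section{V. Proof of the theorem}

\emph{Density jump.} Take $|\tau|\le\delta$, with $\delta\le\varepsilon$, at a point where $p$ is differentiable. The total number $N$ commutes with $H$. The exponential Chebyshev inequality therefore shows that $N/|\Lambda|$ converges in probability to $p'(\mu)$.

In the Gibbs state, \eqref{rough} gives $\W_\Lambda\le C\eta|\Lambda|$. By \eqref{2c}, $N/(r^2|\Lambda|)$ differs from the fraction of dense blocks by at most $C\sqrt\eta$ in mean. Lemma 7 then implies
\begin{equation}
\dist\big(p'(\mu)/r^2,\{0,1\}\big)\le2\theta+C\sqrt\eta\le\varepsilon.
\label{gap}
\end{equation}

Lemma 1 gives $p\le\Pi+\eta_0$ at $\tau=0$. Combine this with \eqref{lower} at $\tau=\pm\delta$, and use $dp/d\tau=2Pp'/r^2$. By convexity, the right limit of $p'/r^2$ at $\tau=-\delta$ is at most $\eta_0/(P\delta)$. Its left limit at $\tau=\delta$ is at least $1-\eta_0/(P\delta)$. Take $\eta_0\le P\delta/4$. The monotone function $p'$ must then jump across the gap in \eqref{gap} at exactly one point $\mu_*$ inside the window.

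This proves (i). It also proves the statements for $\mu<\mu_*$ in (ii) and (iii), since the quantities there are bounded by $\rho$.

\emph{Order above the jump.} Let $\mu>\mu_*$ be arbitrary, so that $\rho\ge r^2/2$ on large tori. Comparison with an ideal gas gives
\[
S(\Lambda)\le\frac t2\sum\av{k_{xy}}+\frac g2\av N+C|\Lambda|.
\]
The uniform coherent state $\sqrt{\mu/g}\,e$ gives $p_\Lambda\ge\mu^2/2g$. Together these yield
\[
\frac{\mu^2}{2g}+\frac{3t}2\av{k_{xy}}+G\av{A_x^\dagger A_x}+h\av{n_x-F_x^z}\le C+\Big\langle(\mu+g)n_x-\frac g2n_x^2\Big\rangle.
\]
The right side is at most $C+\mu+\mu^2/2g$. It is also at most $C+(\mu+g)\rho$, so $\rho\ge\mu/4g$ when $\mu\ge1$. In all cases $1+\mu\le C\rho/r^2$, and hence
\begin{equation}
\av{k_{xy}}+G\av{A_x^\dagger A_x}+h\av{n_x-F_x^z}\le C\rho/r^2.
\label{order}
\end{equation}
This proves (iii) for small $g$. The Poincar\'e inequality on $K$ gives $\rho-\rho_c\le C\gamma^2\rho$.

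For the local magnetization we use the Husimi field once more. By \eqref{order},
\[
\E|z_x\cdot z_x|^2=\av{A_x^\dagger A_x}+4\rho+6=o(1)\rho^2.
\]
The mean square deviation of $z_x$ from its average over $K$ is at most $C\gamma^2\rho+3$. The classical spin obeys
\[
|F(z)|^2=|z|^4-|z\cdot z|^2,\qquad|F(z)-F(z')|\le|z-z'|(|z|+|z'|).
\]
It follows that $\E|\sum_{x\in K}F(z_x)|\ge(1-C\gamma-o(1))\rho|K|$.

The operator with antinormal symbol $|\sum_{x\in K}F(z_x)|^2$ is $S_K(S_K+1)+2N_K+6|K|$. The operator with symbol $|\sum_{x\in K}F(z_x)|$ commutes with $S_K$ and $N_K$, by rotation and gauge invariance. Cauchy-Schwarz in each joint eigenspace gives
\[
\E\Big|\sum_{x\in K}F(z_x)\Big|\le\av{S_K}+\tfrac12+\sqrt{(2\rho+6)|K|}.
\]
Thus $\rho_F\ge(1-C\gamma-o(1))\rho$. Choosing $\gamma$ as a small multiple of $\varepsilon$ proves (ii). $\square$

\end{document}
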